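\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\mathbf e}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}

\title{Automorphic Lie Algebras from a Single Group Average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the structure theorem of Lombardo and Mikhailov for
automorphic Lie algebras: these algebras have quasigraded bases with explicit
structure constants, and they decompose according to the position of the poles.
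The basis is formed by the columns of one matrix, a normalised group average of
a simple pole. The same formulae serve for every finite group, every action on
the base Lie algebra and every orbit, generic or degenerate. The proof uses
partial fractions and Liouville's theorem.
\end{abstract}

\section{Introduction}

This paper gives an elementary proof of the main result of Lombardo and
Mikhailov \cite{LM}. Let a finite group $\cG$ act on the Riemann sphere and on a
Lie algebra $\cA$. The equivariant rational maps from the sphere to $\cA$ with
poles on prescribed orbits form an \emph{automorphic Lie algebra}. The result,
announced in the abstract of \cite{LM} and formulated at the beginning of its
Section 3, says the following. The algebra with two orbits of poles is
quasigraded. Its structure constants are explicit and determine those for any
other set of poles. It is the direct sum of the constants and of two parts, one
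for each orbit, and these parts are subalgebras when there are no nonzero
constants.

Our construction imitates that of a primitive automorphic function. Averaging a
simple pole at a generic point gives such a function. Averaging the same pole
with operator coefficients gives a matrix. After subtracting constants we divide
the matrix by the function and call the quotient $\Phi$. Every equivariant map
is then $\Phi$ times an invariant one, and a single application of Liouville's
theorem matches the poles of the two. The generic point is only auxiliary, so
degenerate orbits of poles need no separate treatment.

Section 2 contains the definitions and a proof of the facts about automorphic
functions that we need. The main result is Theorem \ref{main}. Its proof occupies
the first part of Section 3 and relies on no result from the theory of
automorphic Lie algebras. The rest of that section applies it to the examples of
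\cite{LM}, including the twisted one. Our bases for $sl(3,\C)$ differ from those
tabulated there. We do not revisit the side remarks of \cite{LM} on generating
sets and on isomorphisms between particular algebras.

The subject comes from the reduction groups of Lax pairs \cite{M}. In \cite{LM}
the theorem is established for dihedral examples, by induction on the order of a
pole and a computation of the commutators in each case. Bury and Mikhailov
\cite{BM} treat $sl(2,\C)$ for all finite groups, and pass between orbits by
multiplying a basis by an automorphic function, as we do. According to the
account in \cite{K1}, Chopp \cite{C} obtained an implicit averaged basis from
Laurent expansions. The closest general result is that the equivariant maps with
one orbit of poles form a free module of rank $\dim\cA$ over the automorphic
functions. It is due to Knibbeler, Lombardo and Sanders \cite{K1,KLS2}; the proof
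in \cite{K1} uses the invariant theory of the binary polyhedral groups and
Clebsch--Gordan decompositions (see also \cite{KLS1} for dihedral groups).
Freeness implies that some quasigrading exists, but does not itself supply the
basis or the structure constants. Knibbeler \cite{K2} has since found a uniform
intertwiner for actions on $\cA$ that factor through $SL(2,\C)$. For those
actions it gives a Chevalley normal form, which our matrix does not. Our proof
needs neither invariant theory, nor the list of finite groups, nor a restriction
on the action.

Several ingredients are borrowed. The averaged pole gives the $sl(2,\C)$
generators of \cite{LM}. It is also familiar from the theory of classical
$r$-matrices \cite{RF}, whose connection with quasigraded algebras was developed
by Skrypnyk \cite{Sk}. Trivialising a group action by an averaged matrix is the
classical proof of Hilbert's Theorem 90 for $GL_n$ \cite[Ch.~X]{Se}. The form of
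the bracket $[\ ,\ ]_1$ below comes from the theory of compatible Lie brackets
of Golubchik, Odesskii and Sokolov \cite{GS,OS}. What we add is the
normalisation of the average, Lemma \ref{key}, and the resulting formulae for
arbitrary groups, actions and orbits.

\section{Automorphic functions and algebras}

\subsection{Finite groups and primitive automorphic functions}

Let $\cG$ be a finite group of fractional-linear transformations of the Riemann
sphere. We write $\cG(\gamma)$ for the orbit of a point $\gamma$ and $\cG_\gamma$
for its isotropy subgroup, and call $\gamma$ \emph{generic} if $\cG_\gamma$ is
trivial. All but finitely many points are generic. Fix any point $\gamma_1$ and
an auxiliary generic point $\nu\in\C\setminus\cG(\gamma_1)$. Put
\begin{equation}\label{t}
 J(\lambda)=\sum_{\sigma\in\cG}\frac1{\sigma(\lambda)-\nu}\,,\qquad
 t(\lambda)=\frac1{J(\lambda)-J(\gamma_1)}\,.
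\end{equation}
Both functions are $\cG$-invariant. Each term of $J$ has one simple pole, and
these poles are the $|\cG|$ distinct points of $\cG(\nu)$. Hence $t$ has simple
zeros on $\cG(\nu)$, and $t=\lambda-\nu+O((\lambda-\nu)^2)$ near $\nu$. The
following lemma is classical \cite{Kl}.

\begin{lemma}\label{scalar}
The fibres of $t$ are the orbits of $\cG$. Every invariant rational function is
a rational function of $t$.
\end{lemma}

\begin{proof}
It suffices to prove this for $J$. An elementary symmetric function of the terms
$z_\sigma=1/(\sigma(\lambda)-\nu)$ is invariant, with at most simple poles, all
on $\cG(\nu)$. Subtracting a multiple of $J$ removes the pole at $\nu$, hence all
poles. So this function has the form $\alpha+\beta J$ with $\alpha,\beta\in\C$.
Thus a finite value $J(\lambda)$ determines the set of the $z_\sigma$, and with
it the orbit of $\lambda$; the fibre over $\infty$ is $\cG(\nu)$. An invariant
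function equals its own average, which is a symmetric rational function of the
$z_\sigma$ and so a rational function of $J$.
\end{proof}

In particular the poles of $t$ form the orbit $\cG(\gamma_1)$. For
$\gamma_2\notin\cG(\gamma_1)$ the function $t-t(\gamma_2)$ is the
\emph{primitive automorphic function} with poles on $\cG(\gamma_1)$ and zeros on
$\cG(\gamma_2)$.

\subsection{Automorphic Lie algebras and quasigraded structures}

Let $\cA$ be a finite dimensional complex Lie algebra and
$\psi:\cG\to\operatorname{Aut}\cA$ a homomorphism. We do not need $\cA$ to be
semi-simple or $\psi$ to be injective.

\begin{df}
A rational function $u$ with values in $\cA$ is \emph{automorphic} if
$u(\sigma(\lambda))=\psi(\sigma)u(\lambda)$ for all $\sigma\in\cG$. For a finite
union of orbits $\Gamma$, the \emph{automorphic Lie algebra} $\cA_\cG(\Gamma)$
consists of the automorphic functions with no poles outside $\Gamma$, with the
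pointwise bracket. We write $\cA_\cG(\gamma)$ when $\Gamma=\cG(\gamma)$, and
$\cA_\cG(\gamma_1,\gamma_2)$ when $\Gamma=\cG(\gamma_1)\cup\cG(\gamma_2)$.
\end{df}

This covers any finite reduction group in
$PSL(2,\C)\times\operatorname{Aut}\cA$: first replace $\cA$ by the fixed
subalgebra of those group elements that do not move $\lambda$.

Denote by $\cA^\cG$ and $\cA^\gamma$ the subalgebras fixed by $\psi(\cG)$ and by
$\psi(\cG_\gamma)$. If an automorphic function $u$ is regular at $\gamma$, then
it is regular on $\cG(\gamma)$ and $u(\gamma)\in\cA^\gamma$. By Liouville's
theorem, an automorphic function without poles is a constant in $\cA^\cG$.

\begin{df}[\cite{KN,LM}]
A decomposition $\cL=\bigoplus_{n\in\Z}\cL^n$ of a Lie algebra is a
\emph{quasigrading of width $p$} if
$[\cL^n,\cL^m]\subseteq\cL^{n+m}\oplus\dots\oplus\cL^{n+m+p}$ for all $n,m$.
\end{df}

For $p=1$ both $\cL_+=\bigoplus_{n\ge0}\cL^n$ and $\cL_-=\bigoplus_{n<0}\cL^n$
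are subalgebras, because $n+m+1<0$ for negative $n$ and $m$.

\section{Construction of bases and structure constants}

Choose any linear projection $P$ of $\cA$ onto $\cA^\cG$. Define functions with
values in $\operatorname{End}\cA$ by
\begin{equation}\label{Phi}
 M(\lambda)=\sum_{\sigma\in\cG}\frac{\psi(\sigma)^{-1}}{\sigma(\lambda)-\nu}\,,
 \qquad E(\lambda)=M(\lambda)-PM(\gamma_1)\,,\qquad \Phi=tE\,.
\end{equation}
They have three properties, all immediate from (\ref{t}) and (\ref{Phi}).
\begin{enumerate}
\item[(a)] $\Phi(\sigma(\lambda))=\psi(\sigma)\Phi(\lambda)$. For $M$ this is a
change of the summation index, and $\psi(\sigma)P=P$.
\item[(b)] $\Phi c=c$ for $c\in\cA^\cG$, because $Mc=Jc$ and $Pc=c$.
\item[(c)] $E$ is regular on $\cG(\gamma_1)$, and $PE(\gamma_1)=0$. Outside this
orbit $\Phi$ is regular, because the zeros of $t$ cancel the poles of $E$.
Moreover $\Phi(\nu)=1$.
\end{enumerate}

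\begin{lemma}\label{key}
The automorphic functions are exactly the functions $u=\Phi\,B(t)$, where $B$ is
a rational function with values in $\cA$, and $u$ determines $B$. Furthermore:
\begin{enumerate}
\item $u$ is regular at $\gamma\notin\cG(\gamma_1)$ if and only if $B$ is regular
at $t(\gamma)$;
\item $u$ is regular at $\gamma_1$ if and only if $B$ is regular at $\infty$ and
$B(\infty)\in\cA^\cG$. In this case $B(\infty)=Pu(\gamma_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Phi(\nu)=1$, the matrix $\Phi$ has a rational inverse. By (a), $u$ is
automorphic exactly when $\Phi^{-1}u$ is invariant, that is, a rational function
of $t$.

The ``if'' part of 1 follows from (c). Under the condition of 2, property (b)
gives
\[ u=B(\infty)+E\cdot t\,\bigl(B(t)-B(\infty)\bigr). \]
By (c) this is regular at $\gamma_1$, and $Pu(\gamma_1)=B(\infty)$.

Conversely, let $u$ be regular at some point $\gamma$. Let $B_*$ be the principal
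part of $B$ at $t(\gamma)$; if $t(\gamma)=\infty$, take the polynomial part of
$B$, including its constant term. By the ``if'' parts, $\Phi B_*(t)$ is regular
outside $\cG(\gamma)$, and $u-\Phi B_*(t)$ is regular at $\gamma$. So the
automorphic function $\Phi B_*(t)$ has no poles and is a constant $c\in\cA^\cG$.
As $c=\Phi c$, we get $B_*=c$. For $t(\gamma)=\infty$ this is the condition in 2.
For finite $t(\gamma)$, a constant principal part is zero.
\end{proof}

The structure constants will be expressed through two operators on $\cA$:
\begin{equation}\label{RK}
 R=\sum_{\sigma\ne id}\frac{\psi(\sigma)^{-1}-1}{\sigma(\nu)-\nu}
   +J(\gamma_1)-PM(\gamma_1)\,,\qquad K=(1-P)M(\gamma_1)\,.
\end{equation}
Here $K=E(\gamma_1)$, and $R$ is the value of $E-1/t$ at $\nu$. Thus
$\Phi=1+tR+O(t^2)$ near $\nu$.

\begin{theorem}\label{main}
Let $\gamma_2\notin\cG(\gamma_1)$. Put $\tau=t(\gamma_2)$, $f=t-\tau$ and
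$\cL^n=f^n\Phi\cA$.
\begin{enumerate}
\item For any finite union of orbits $\Gamma$, with $\alpha$ running over the
finite values of $t$ on $\Gamma$,
\[
 \cA_\cG(\Gamma)=\bigoplus_{\alpha}\bigoplus_{n\ge1}(t-\alpha)^{-n}\Phi\cA
 \ \oplus\
 \begin{cases}
 \bigoplus_{n\ge0}t^n\Phi\cA,&\gamma_1\in\Gamma,\\
 \cA^\cG,&\gamma_1\notin\Gamma.
 \end{cases}
\]
A basis of $\cA$ gives a basis of each summand containing $\Phi$.

\item For all $a,b\in\cA$,
\begin{gather}
 [\Phi a,\Phi b]=\Phi\bigl([a,b]+t\,[a,b]_1+t^2[a,b]_2\bigr),\label{br}\\
 [a,b]_1=[Ra,b]+[a,Rb]-R[a,b],\qquad [a,b]_2=P[Ka,Kb].\label{br12}
\end{gather}

\item $\cA_\cG(\gamma_1,\gamma_2)=\bigoplus_{n\in\Z}\cL^n$ is a quasigrading of
width $2$. With $X_n(a)=f^n\Phi a$, its commutation relations are
\begin{equation}\label{sc}
\begin{split}
 [X_n(a),X_m(b)]={}&X_{n+m}\bigl([a,b]+\tau[a,b]_1+\tau^2[a,b]_2\bigr)\\
 &+X_{n+m+1}\bigl([a,b]_1+2\tau[a,b]_2\bigr)+X_{n+m+2}\bigl([a,b]_2\bigr).
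\end{split}
\end{equation}
These constants determine explicitly those of every $\cA_\cG(\Gamma)$.

\item $\cA_\cG(\gamma_1)=\cL_+$ and $\cA_\cG(\gamma_2)=\cA^\cG\oplus\cL_-$. Hence
\[ \cA_\cG(\gamma_1,\gamma_2)=\cL_+'\oplus\cA^\cG\oplus\cL_-\,,\qquad
   \cL'_+=\Phi(\ker P)\oplus\bigoplus_{n\ge1}\cL^n , \]
where $\cL_+'$ has poles only on $\cG(\gamma_1)$ and $\cL_-$ only on
$\cG(\gamma_2)$. If $\cA^\cG=0$, these two spaces are the subalgebras
$\cA_\cG(\gamma_1)$ and $\cA_\cG(\gamma_2)$.

\item Suppose that $\cA^{\gamma_1}=\cA^\cG\oplus\cK$ as a vector space for some
subalgebra $\cK$, as is the case when $\cA^\cG=0$. Choose $P$ to vanish on $\cK$.
Then the quasigrading has width $1$, and $\cA_\cG(\gamma_1,\gamma_2)$ is the
direct sum of the subalgebras $\cL_+$ and $\cL_-$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Apply Lemma \ref{key} and expand $B$ in partial fractions.

2. Write $[\Phi a,\Phi b]=\Phi B(t)$. The left side is regular outside
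$\cG(\gamma_1)$, so $B$ is a polynomial by Lemma \ref{key}. The function
$\Phi\,t^{-2}B(t)=[Ea,Eb]$ is regular at $\gamma_1$, with value $[Ka,Kb]$. By the
same lemma $\deg B\le2$, and the coefficient of $t^2$ is $P[Ka,Kb]$. Substituting
$\Phi=1+tR+O(t^2)$ near $\nu$ gives the other two coefficients.

3. The decomposition is a case of 1, and (\ref{sc}) is (\ref{br}) with
$t=f+\tau$. For any $\Gamma$, the bracket of $g(t)\Phi a$ and $h(t)\Phi b$ is
$gh$ times (\ref{br}). It is written in the basis of 1 by expanding the scalar
functions $gh$, $tgh$ and $t^2gh$ in partial fractions. The three brackets that
occur are recovered from (\ref{sc}), starting with its last term.

4. The first two equalities are cases of 1, and
$\cL^0=\cA^\cG\oplus\Phi(\ker P)$ by (b).

5. Each $Ea$ is automorphic, so $Ka\in\cA^{\gamma_1}\cap\ker P=\cK$. Hence
$[Ka,Kb]\in\cK$ and $[a,b]_2=0$.
\end{proof}

A complement $\cK$ to $\cA^\cG$ in $\cA^\gamma$, which is a subalgebra, at just
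one point $\gamma$ yields a splitting for every pair of orbits. Indeed, by 4 the
algebras $\cA_\cG(\gamma_1)$ and $\cA_\cG(\gamma_2)$ span
$\cA_\cG(\gamma_1,\gamma_2)$ and intersect in $\cA^\cG$. Exchanging them if
necessary, assume $\gamma\notin\cG(\gamma_2)$. Then
\begin{equation}\label{split}
 \cA_\cG(\gamma_1,\gamma_2)=\cA_\cG(\gamma_1)\oplus
 \{u\in\cA_\cG(\gamma_2)\mid u(\gamma)\in\cK\},
\end{equation}
and both summands are subalgebras.

\subsection{The example $\cG=\D_N$, $\cA=sl(2,\C)$}

The dihedral group $\D_N$, $N\ge2$, is generated by
$\lambda\mapsto e^{2\pi i/N}\lambda$ and $\lambda\mapsto1/\lambda$. The
stabiliser in $PSL(2,\C)$ of a nonzero element of $sl(2,\C)$ has only cyclic
finite subgroups. So $\cA^\cG=0$ for injective $\psi$, and part 5 of the theorem
applies to all pairs of orbits.

To compare with \cite{LM}, take $N=2$ and the standard basis $x,y,h$. The two
generators act by $(x,y,h)\mapsto(-x,-y,h)$ and $(x,y,h)\mapsto(y,x,-h)$. Put
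\[
 j=J(\gamma_1)=\frac{2\nu}{\gamma_1^2-\nu^2}
   +\frac{2\nu\gamma_1^2}{1-\nu^2\gamma_1^2}\,,\qquad
 s=\frac{2\nu^3}{1-\nu^4}\,,\qquad d=\frac{2\nu}{1-\nu^4}\,.
\]
Formula (\ref{RK}) gives
\[ Rx=(j+\nu^{-1}-s)x+dy,\quad Ry=(j+\nu^{-1}-s)y+dx,\quad Rh=(j-2s)h, \]
and therefore
\begin{gather*}
 [x,y]_1=(j+2\nu^{-1})h,\\
 [h,x]_1=(2j-4s)x-4dy,\qquad [h,y]_1=-(2j-4s)y+4dx.
\end{gather*}
Take $\gamma_2=\nu$, so that $f=t$. The elements $t^{-n}Ex$, $t^{-n}Ey$,
$t^{-n}Eh$ are the basis of \cite[\S3.1]{LM}, whose parameters $\gamma,\mu$ are
our $\nu,\gamma_1$. The numbers $j+2\nu^{-1}$, $2j-4s$ and $4d$ are the structure
constants $a_{\gamma\mu}$, $b_{\gamma\mu}$ and $c_{\gamma\mu}$ found there.

\subsection{The examples $\cG=\D_N$, $\cA=sl(3,\C)$}

In \cite[\S3.2]{LM} one has $\gamma_1=0$, and the rotation acts by conjugation
with a diagonal matrix $Q$. So $\cA^{\gamma_1}$ is the centraliser of $Q$. Let
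$\e_{ij}$ be the matrix units and $\omega=e^{2\pi i/3}$. The hypothesis of part 5
holds in all four cases.
\begin{description}
\item[Cases $\D_3^A$ and $\D_3^B$.] Here $Q=\diag(\omega,\omega^2,1)$. The
centraliser is abelian, so any complement to $\cA^\cG$ will do.
\item[Case $\D_2^B$.] Here $Q=\diag(-1,-1,1)$ and
$\cA^\cG=\C(\e_{12}-\e_{21})$. Take for $\cK$ the lower triangular matrices in
the centraliser.
\item[Case $\D_2^A$.] Here $Q=\diag(-1,1,-1)$, and $\cA^\cG$ is the diagonal
subalgebra. Take for $\cK$ the matrices in the span of
$\e_{13},\e_{31},\e_{11}-\e_{33}$ that have $(1,0,1)^{tr}$ as an eigenvector.
\end{description}
By (\ref{split}) each of these algebras splits for every pair of orbits. In the
last case \cite{LM} gives a quasigrading of width $2$ and splits a proper
subalgebra. We obtain width $1$ and a splitting of the whole algebra.

\subsection{The example with twisted automorphisms}

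Let $\cG=\D_3$, $Q=\diag(\omega,\omega^2,1)$ and
\[ S(\lambda)=\lambda^{-1}C-\lambda C^{-1},\qquad C=\e_{12}+\e_{23}+\e_{31}. \]
The twisted algebra of \cite[\S3.3]{LM} consists of the traceless rational
matrices $u$, with poles on prescribed orbits, such that
\begin{equation}\label{tw}
 u(\omega\lambda)=Qu(\lambda)Q^{-1},\qquad
 u(\lambda)=-S(\lambda)^{-1}u(1/\lambda)^{tr}S(\lambda).
\end{equation}
Lemma \ref{key} makes no use of the bracket, so it holds for every linear
representation of $\cG$. We apply it to the space $V$ of all $3\times3$
matrices, on which the two generators act by $v\mapsto QvQ^{-1}$ and
$v\mapsto v^{tr}$. Let $\Phi$ be the matrix (\ref{Phi}) for $V$ and
$\gamma_1=0$. We have $\det S=\lambda^{-3}-\lambda^3$, which vanishes only at
non-generic points. Hence we may put
\[ \Psi(\lambda)v=\bigl(\Phi(\lambda)(vS(\nu)^{-1})\bigr)S(\lambda),
   \qquad \Psi(\nu)=1 . \]

\begin{prop}
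Let $\gamma_2\notin\{0,\infty\}$ and $f=t-t(\gamma_2)$. The twisted algebra with
poles on $\{0,\infty\}\cup\cG(\gamma_2)$ has the quasigrading
$\cL^n=f^n\Psi\,sl(3,\C)$ of width $1$. The subalgebras $\cL_+$ and $\cL_-$ are
the twisted algebras with poles on $\{0,\infty\}$ and on $\cG(\gamma_2)$
respectively. With $R=\Psi'(\nu)$ in (\ref{br12}),
\[ [\Psi a,\Psi b]=\Psi\bigl([a,b]+t\,[a,b]_1\bigr). \]
\end{prop}

\begin{proof}
Ignore the trace for the moment and write $u=cS$. Since
$S(\omega\lambda)=QS(\lambda)Q^{-1}$ and $S(1/\lambda)^{tr}=-S(\lambda)$,
conditions (\ref{tw}) say exactly that $c$ is automorphic with values in $V$.

We compare the poles of $u$ and $c$. At $\lambda=\pm1$ the matrix $S^{-1}$ has a
simple pole with residue of rank one. If $u$ is regular there, then $c$ has at
most a simple pole, with residue of rank at most one. This residue is
skew-symmetric because $c(\lambda)=c(1/\lambda)^{tr}$, so it is zero. The other
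zeros of $\det S$ are rotations of $\pm1$. Thus $u$ and $c$ are regular at the
same points outside $\{0,\infty\}$. Since $\lambda S$ is invertible at $0$, and
$S/\lambda$ at $\infty$, the function $u$ is regular on $\{0,\infty\}$ exactly
when $c(0)=0$.

The fixed spaces of $\cG$ and of $\cG_0$ in $V$ both consist of the diagonal
matrices, so $c(0)=Pc(0)$ whenever $c$ is regular at $0$. Lemma \ref{key} now
shows that the solutions of (\ref{tw}) are the functions $u=\Psi B(t)$. Such a
function is regular at $\gamma\notin\{0,\infty\}$ exactly when $B$ is regular at
$t(\gamma)$, and on $\{0,\infty\}$ exactly when $B(\infty)=0$.

In particular $\Psi V$ is the space of solutions $u$ such that $u$ is regular
outside $\{0,\infty\}$ and $u/t$ is regular on $\{0,\infty\}$. This space is
stable under $u\mapsto(\tr u)I$. Evaluating at $\nu$ gives
$(\tr\Psi v)I=\Psi((\tr v)I)$, so $u$ is traceless exactly when $B$ is.

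Partial fractions now give the three decompositions. As in the proof of
(\ref{br}), $[\Psi a,\Psi b]=\Psi B(t)$ with a polynomial $B$, but now $t^{-2}B$
vanishes at $\infty$. So $\deg B\le1$, and the expansion $\Psi=1+tR+O(t^2)$ at
$\nu$ gives both coefficients.
\end{proof}

\end{document}
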